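\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\grFrob}{\mathrm{grFrob}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\lie}{\mathrm{lie}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ch}{\mathrm{ch}}

\title[The extended parking space]{The extended parking space and Donaldson--Thomas invariants}
\author{Claude}
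\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berget and Rhoades extended the action of $S_n$ on parking functions to a graded $S_{n+1}$-module $V_n$ and asked for its graded character. We compute this character in every degree, and we do the same for the Postnikov--Shapiro space of any graph under its full automorphism group. The monomial coefficients of the character of $V_n$ are quantum Donaldson--Thomas invariants of symmetric quivers. Our main result is a combinatorial rule, free of signs and denominators, for these invariants for every symmetric quiver and every dimension vector. It yields such rules for the intersection Betti numbers of the corresponding moduli spaces, and for the Kac polynomials of all quivers with a loop at each vertex.
\end{abstract}

\maketitle

\section{Introduction}

Berget and Rhoades \cite{BR} showed that the parking function representation of $S_n$ is the restriction of a graded $S_{n+1}$-module $V_n$. Their first open problem asks for the graded character of $V_n$. This has turned out to be one case of a larger question. By work of Reineke, Rhoades, and Tewari \cite{RRT}, the Hilbert series of the invariants of $V_n$ under Young subgroups are quantum Donaldson--Thomas (DT) invariants of symmetric quivers. Kontsevich and Soibelman \cite{KS} conjectured that all such invariants have nonnegative coefficients, and Efimov \cite{Efimov} proved this algebraically. One would like to know what the coefficients count.

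This paper answers both questions. Theorem~\ref{necklaces} writes the graded character of $V_n$ in terms of cyclic Dyck paths and Lie characters, and Theorem~\ref{divisors} extends it to all graphs. Our main result, Theorem~\ref{main}, writes every quantum DT invariant of every symmetric quiver as the generating function of an explicit finite set. For the dimension vector $(1,\dots,1)$, this is the set of spanning trees of a graph. To our knowledge no rule of this kind was known, even for quivers with one vertex. The proof is elementary and does not use Efimov's theorem.

\section{Background and Main Results}
\label{sec:main}

A {\it graph} $G$ will be a loopless multigraph on the vertex set $[N]=\{1,\dots,N\}$, and $\Aut(G)\subseteq S_N$ is the group of permutations preserving the edge multiplicities. For a set $H$ of edges, let $p(H)$ be the product of the linear forms $x_i-x_j$ over the edges $i<j$ in $H$. Call $H$ {\it slim} if $G-H$ is connected. The {\it Postnikov--Shapiro space} \cite{PS} is the graded $\Aut(G)$-module
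\[
V_G=\bigoplus_{k\geq 0} V_G(k):=\mathrm{span}\{p(H) : H \text{ is slim}\}\subseteq \CC[x_1,\dots,x_N].
\]
When $N=n+1$ and every two vertices are joined by $\ell\geq 1$ edges, this is the module $V_n^{(\ell,\ell)}$ of \cite{BR}, and $V_n=V_n^{(1,1)}$. Berget and Rhoades found its character in degrees below $n$ and in the top degree. The ungraded character of $V_n$ was conjectured in \cite{KT} and determined in \cite{KST}. For other extension problems of this kind see \cite{ADLM, Woodruff}.

We use the notation of \cite{Macdonald} for symmetric functions. In particular, $f[g]$ is plethysm and $\omega$ is the involution that tensors with the sign representation. We write $\grFrob$ for the graded Frobenius character. Let $\lie_r$ be the Frobenius character of the Lie representation of $S_r$, which is induced from a faithful linear character of the group $C_r$ generated by an $r$-cycle.

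An {\it $\ell$-Dyck necklace of size $N$} is a word $c=(c_1,\dots,c_N)$ of integers, taken up to rotation, such that $\min_i c_i=0$ and $c_{i+1}\leq c_i+\ell$ for all $i$ modulo $N$. Put $\area(c):=\ell\binom N2-\sum_i c_i$. A {\it run} of $c$ is a maximal cyclic interval along which the letters rise by exactly $\ell$ at each step. If exactly $r$ rotations fix $c$, then the run lengths form $r$ copies of a partition $\lambda(c)\vdash N/r$. We set
\[
F_c:=\big(\omega^{\ell N/r}\,\lie_r\big)\big[h_{\lambda(c)}\big].
\]
Thus $F_c=h_{\lambda(c)}$ when $c$ has no rotational symmetry. The results of this section are proved in Section~\ref{sec:proofs}.

\begin{theorem}
\label{necklaces}
Let $N=n+1$. Then
\begin{equation}
\label{eq:necklaces}
\grFrob(V_n^{(\ell,\ell)};q)=\frac{1-q}{1-q^N}\sum_c q^{\area(c)}F_c,
\end{equation}
where $c$ runs over the $\ell$-Dyck necklaces of size $N$.
\end{theorem}

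Taking the multiplicity of the trivial character in \eqref{eq:necklaces} gives a form of Reineke's formula for the DT invariants of loop quivers \cite{Reineke}. Dotsenko and Mozgovoy \cite{DM} have interpreted DT invariants in terms of Lie algebras.

\begin{example}
For $\ell=1$ and $N=4$ there are ten necklaces.
\[
\begin{array}{c|ccccc}
c & 0123&0122&0121&0112&0012\\ \hline
q^{\area(c)}F_c & h_4&qh_{31}&q^2h_{31}&q^2h_{22}&q^3h_{31}\\[6pt]
c & 0111&0011&0101&0001&0000\\ \hline
q^{\area(c)}F_c & q^3h_{211}&q^4h_{211}&q^4s_{31}&q^5h_{211}&q^6(s_{31}+s_{211})
\end{array}
\]
Dividing the sum by $1+q+q^2+q^3$ gives
\[
s_4+qs_{31}+q^2(s_4+s_{31}+s_{22})+q^3(s_{31}+s_{211}),
\]
which is the character of $V_3$ listed in \cite{BR}.
\end{example}

The necklaces come from chip-firing. Let $G$ be connected. A {\it divisor} is a vector $D\in\ZZ^N$. Its {\it degree} is the sum of its entries, and it is {\it effective} if they are all nonnegative. The Laplacian of $f\in\ZZ^N$ is given by $(\Delta f)_i=\sum (f_i-f_j)$, summed over the edges $ij$ at $i$. A {\it divisor class} is a coset $[D]$ of $\Delta\ZZ^N$, and it is effective if it contains an effective divisor. Fix a primitive $N$th root of unity $\zeta$ and put
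\[
\rho(f):=\prod_{i=1}^N\big((-1)^{\deg(i)}\zeta\big)^{f_i},
\]
where $\deg(i)$ is the number of edges at $i$. This character of $\ZZ^N$ is $\Aut(G)$-invariant. It is trivial on the constant vectors, which form the kernel of $\Delta$. Let $\Gamma_D\subseteq\Aut(G)$ be the stabilizer of $[D]$. For $w\in\Gamma_D$ write $wD=D+\Delta f$ and set $\chi_D(w):=\rho(f)$. Then $\chi_D$ is a linear character of $\Gamma_D$ that depends only on $[D]$.

\begin{theorem}
\label{divisors}
For every connected graph $G$ and every $k\geq 0$,
\begin{equation}
V_G(0)\oplus V_G(1)\oplus\dots\oplus V_G(k)\;\cong\;\bigoplus_{[D]}\Ind_{\Gamma_D}^{\Aut(G)}\chi_D ,
\end{equation}
where $[D]$ runs over representatives of the $\Aut(G)$-orbits of effective divisor classes of degree $k$.
\end{theorem}

The equality of dimensions is equivalent to Merino's theorem \cite{Merino}. When $k$ is the first Betti number of $G$, every class has a canonical effective representative, its break divisor \cite{ABKS}. All the $\chi_D$ are then trivial, and we recover the ungraded description of $V_G$ in \cite{RRT}.

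Theorems~\ref{necklaces} and~\ref{divisors} isolate a single degree only after a division or a subtraction. We now give a rule that needs neither, in the setting of symmetric quivers.

Let $I$ be a finite ordered set of {\it colors}. For a symmetric integer matrix $e=(e_{ij})_{i,j\in I}$ and vectors $a,b\in\NN^I$, put
\[
e(a,b):=\sum_{i,j}e_{ij}a_ib_j,\qquad
E_e(a):=\sum_{i<j}e_{ij}a_ia_j+\sum_i e_{ii}\binom{a_i}2 .
\]
Call $e$ {\it admissible} if $e_{ij}\geq 0$ for $i\neq j$ and $e_{ii}\geq -1$. Admissible matrices are the same as symmetric quivers: the quiver has $e_{ij}$ arrows from $i$ to $j$ and $e_{ii}+1$ loops at $i$. If all $e_{ii}\geq0$, let $G(e,d)$ be the graph with $d_i$ vertices of color $i$, in which two vertices of colors $i$ and $j$ are joined by $e_{ij}$ edges. This graph has $E_e(d)$ edges, and $S_d:=\prod_i S_{d_i}$ acts on it.

Write $(q)_k=(1-q)\cdots(1-q^k)$ and $(q)_d=\prod_i(q)_{d_i}$. For a series $f\in\mathbb{Q}(q)[[z_i:i\in I]]$ without constant term, let $\Exp(f)=\exp\sum_{r\geq1}f(q^r,z^r)/r$.

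\begin{defn}
The {\it quantum DT invariants} $\Omega_{e,d}(q)$, for $0\neq d\in\NN^I$, are defined by
\begin{equation}
\label{eq:dt}
\begin{split}
Z_e(z)&:=\sum_{d}(-1)^{e(d,d)}\frac{q^{-E_e(d)}}{(q)_d}z^d\\
&\phantom{:}=\Exp\Big(\sum_{d\neq0}(-1)^{e(d,d)}\frac{q^{-E_e(d)}\,\Omega_{e,d}(q)}{1-q}z^d\Big).
\end{split}
\end{equation}
\end{defn}

Up to normalization, this is the definition of \cite{KS}. Meinhardt and Reineke \cite{MR} proved that if the quiver has a simple representation of dimension $d$, then $\Omega_{e,d}(q)=\sum_k\dim IH^{2k}(\mathcal M_d)\,q^k$, where $\mathcal M_d$ is the moduli space of semisimple representations. For a quiver with one vertex, $\mathcal M_d$ is the quotient of the space of tuples of $d\times d$ matrices by simultaneous conjugation. A combinatorial rule for the number $\Omega_{e,d}(1)$ was given in \cite{RRT}, for quivers with a loop at each vertex.

Think of $(e,d)$ as a collection of colored vertices, $d_i$ of which have color $i$. We will glue vertices into clusters and delete edges between the clusters. Let $\delta_i\in\NN^I$ be the unit vectors.

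\begin{defn}
\label{moves}
A {\it move} on $(e,d)$ consists of a new color set $I'$, a {\it content} $v_c\in\NN^I$ for each $c\in I'$, and a symmetric matrix $t$ indexed by $I'$. There are two kinds. A color $h$ that is kept has content $\delta_h$, and the entries of $t$ that are not listed are zero.
\begin{itemize}
\item {\it Pairing} at $i\neq j$ is allowed if $d_i,d_j\geq1$ and $e_{ij}\geq1$. Keep all colors, add one color of content $\delta_i+\delta_j$, and set $t_{ij}=t_{ji}=1$.
\item {\it Clumping} at $i$ is allowed if $d_i\geq2$ and $e_{ii}\geq1$. Keep the colors other than $i$, replace $i$ by colors $i_1,i_2,\dots$ of contents $\delta_i,2\delta_i,\dots$, and set $t_{i_ki_l}=2\min(k,l)$.
\end{itemize}
An {\it outcome} of the move is a pair $(e',d')$ with $d'\in\NN^{I'}$ and
\[
e'_{bc}=e(v_b,v_c)-t_{bc},\qquad \sum_c d'_cv_c=d .
\]
Its {\it weight} is $E_t(d')$. Colors with $d'_c=0$ are discarded.
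\end{defn}

Concretely, an outcome of a pairing is a choice of the number $k\leq\min(d_i,d_j)$ of pairs, and its weight is $(d_i-k)(d_j-k)$. An outcome of a clumping is a partition $\lambda\vdash d_i$ into cluster sizes, and its weight is $2n(\lambda)=2\sum_{a<b}\min(\lambda_a,\lambda_b)$.

Fix any rule that selects one allowed move for each $(e,d)$ that has one. For instance, list new colors last and use the lexicographically first available pair $i\leq j$. A {\it reduction} of $(e,d)$ is a sequence of pairs that starts at $(e,d)$, passes at each step to an outcome of the selected move, and ends with a single vertex. Its weight $\wt$ is the sum of the weights of its steps. Let $\Red(e,d)$ be the set of reductions.

If every $d_i=1$, then a step either deletes an edge, with weight $1$, or contracts it, with weight $0$. Reductions are then spanning trees, and the next theorem becomes Tutte's expansion of $T_G(1,y)$.

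\begin{theorem}
\label{main}
For every admissible $e$ and every nonzero $d\in\NN^I$, the set $\Red(e,d)$ is finite and
\begin{equation}
\Omega_{e,d}(q)=\sum_{T\in\Red(e,d)}q^{\wt(T)}.
\end{equation}
\end{theorem}

Pairing is the {\it unlinking} operation of Ekholm, Kucharski, and Longhi \cite{EKL}. It was used in \cite{JKLNS} to reduce symmetric quivers to quivers with one vertex, where it stops. Clumping is the new step, and it deals with the loops. It rests on an identity of Hall \cite{Hall}, which is also a limiting case of the identity behind O'Hara's proof that the Gaussian coefficients are unimodal \cite{Zeilberger}.

\begin{corollary}
\label{monomial}
If $e$ has nonnegative entries, then the space of $S_d$-invariants in $V_{G(e,d)}(k)$ has dimension equal to the number of reductions of $(e,d)$ of weight $k$. In particular, taking all entries of $e$ equal to $\ell$,
\[
\grFrob(V_n^{(\ell,\ell)};q)=\sum_{\mu\vdash n+1}\ \sum_{T\in\Red(e,\mu)}q^{\wt(T)}\,m_\mu .
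\]
\end{corollary}

\begin{example}
Take one color, $e=(1)$, and $d=(5)$. The quiver has two loops and the graph is $K_5$. The first step chooses $\lambda\vdash5$. The choice $(5)$ has weight $0$ and ends the reduction. The choices $(4,1)$ and $(3,2)$ have weights $2$ and $4$. Each leaves two vertices joined by two edges, which contribute a factor $1+q$. No other choice leads to a single vertex. Hence
\[
\Omega_{e,d}(q)=1+q^2(1+q)+q^4(1+q).
\]
This is the coefficient of $s_{(5)}$ in the character of $V_4$ listed in \cite{BR}.
\end{example}

Our last application is to quivers $Q$ that need not be symmetric. The {\it Kac polynomial} $A_{Q,\alpha}(q)$ counts the isomorphism classes of absolutely indecomposable representations of $Q$ over $\mathbb F_q$ of dimension $\alpha$. Its coefficients are nonnegative \cite{HLRV}. For $i\neq j$ let $a_{ij}$ be the number of arrows between $i$ and $j$ in either direction, and let $a_{ii}=2g_i-2$, where $g_i$ is the number of loops at $i$. Take as colors the pairs $(i,k)$ with $1\leq k\leq\alpha_i$, and set $e_{(i,k),(j,l)}=a_{ij}\min(k,l)$.

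\begin{corollary}
\label{kac}
If $Q$ has a loop at every vertex, then for all $\alpha\neq0$,
\[
A_{Q,\alpha}(q)=\sum_d\ \sum_{T\in\Red(e,d)}q^{\,1+\frac12e(d,d)-\wt(T)},
\]
where $d$ runs over the vectors with $\sum_k k\,d_{(i,k)}=\alpha_i$ for all $i$.
\end{corollary}

The passage from $Q$ to the matrix $e$ is due to Mozgovoy \cite{Mozgovoy}, who used it to deduce positivity from Efimov's theorem. For one vertex with $g$ loops, Corollary~\ref{kac} counts absolutely indecomposable $g$-tuples of matrices up to conjugacy. By a theorem of Schiffmann and Vasserot \cite{SV}, it then also gives the Betti numbers of the pure part of the cohomology of twisted $\mathrm{GL}_r$ character varieties in genus $g$.

\section{Proofs}
\label{sec:proofs}

We prove Theorem~\ref{main} first, since it needs no algebra. Each move corresponds to a classical identity.

\begin{lemma}
\label{identities}
Let $m_k(\lambda)$ be the number of parts of $\lambda$ equal to $k$. For $a,b\geq0$,
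\[
\frac1{(q)_a(q)_b}=\sum_{k=0}^{\min(a,b)}\frac{q^{(a-k)(b-k)}}{(q)_{a-k}(q)_{b-k}(q)_k},
\qquad
\frac1{(q)_a}=\sum_{\lambda\vdash a}\frac{q^{2n(\lambda)}}{\prod_k(q)_{m_k(\lambda)}}.
\]
\end{lemma}

\begin{proof}
It suffices to take $q=1/s$ for a prime power $s$. The number of $a\times b$ matrices of rank $k$ over $\mathbb F_s$ is
\[
s^{k(a+b-k)}\frac{(q)_a(q)_b}{(q)_{a-k}(q)_{b-k}(q)_k}.
\]
These numbers add up to $s^{ab}$, which is the first identity.

The second is Hall's identity. There are $s^{a^2-a}$ nilpotent $a\times a$ matrices over $\mathbb F_s$. The group $\mathrm{GL}_a(\mathbb F_s)$ has order $s^{a^2}(q)_a$, and the centralizer of a nilpotent matrix of Jordan type $\lambda$ has order $s^{a+2n(\lambda)}\prod_k(q)_{m_k(\lambda)}$ \cite[II.1]{Macdonald}. Now add up the sizes of the conjugacy classes.
\end{proof}

\begin{lemma}
\label{recursion}
Let $e$ be admissible and fix an allowed move on $(e,d)$. Then $e'$ is admissible, and
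\begin{equation}
\label{eq:recursion}
\Omega_{e,d}(q)=\sum_{(e',d')}q^{E_t(d')}\,\Omega_{e',d'}(q),
\end{equation}
where the sum is over the outcomes of the move.
\end{lemma}

\begin{proof}
Consider a pairing with new color $c$. Since $e_{ij}\geq1$, the entries
\[
e'_{ij}=e_{ij}-1,\quad e'_{ic}=e_{ii}+e_{ij},\quad e'_{jc}=e_{jj}+e_{ij},\quad e'_{cc}=e_{ii}+2e_{ij}+e_{jj}
\]
are nonnegative. For a clumping we have
\[
e'_{i_ki_l}=\min(k,l)\big(\max(k,l)\,e_{ii}-2\big).
\]
Since $e_{ii}\geq1$, this is nonnegative unless $k=l=1$. In that case it is a diagonal entry and is at least $-1$. In both moves, every other entry is unchanged or is a sum of off-diagonal entries of $e$. So $e'$ is admissible.

The data $I'$, $v_c$, $t$, and $e'$ do not depend on $d$. For any finitely supported $d'\in\NN^{I'}$, put $v(d')=\sum_cd'_cv_c$. Lemma~\ref{identities} says that
\begin{equation}
\label{eq:split}
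\frac1{(q)_b}=\sum_{v(d')=b}\frac{q^{E_t(d')}}{(q)_{d'}}\qquad\text{for every } b\in\NN^I.
\end{equation}
Repeated use of $E_e(a+b)=E_e(a)+E_e(b)+e(a,b)$ gives
\begin{equation}
\label{eq:edges}
E_e(v(d'))=E_{e'}(d')+E_t(d')+\sum_cd'_c\,E_e(v_c).
\end{equation}
The diagonal entries of $t$ are even, so
\begin{equation}
\label{eq:parity}
e(v(d'),v(d'))\equiv e'(d',d')\pmod 2.
\end{equation}
By \eqref{eq:split}, \eqref{eq:edges}, and \eqref{eq:parity}, the substitution $z_c\mapsto q^{-E_e(v_c)}z^{v_c}$ turns $Z_{e'}$ into $Z_e$. Only finitely many $d'$ contribute to each coefficient, even when $I'$ is infinite. A substitution of monomials commutes with $\Exp$, and $\Exp$ is injective. We may therefore compare the coefficients of $z^d$ in the arguments of $\Exp$ in \eqref{eq:dt}. The signs cancel by \eqref{eq:parity}, leaving
\[
q^{-E_e(d)}\Omega_{e,d}=\sum_{v(d')=d}q^{-E_{e'}(d')-\sum_cd'_cE_e(v_c)}\,\Omega_{e',d'}.
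\]
By \eqref{eq:edges}, this is \eqref{eq:recursion}. Discarding a color with $d'_c=0$ amounts to setting $z_c=0$, which does not change $\Omega_{e',d'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that every $d_i\geq1$. An outcome of a move either has fewer vertices, or has the same vertices and a matrix with a smaller sum of entries. Entries of admissible matrices are at least $-1$. So we can induct, first on the number of vertices and then on this sum. A move has finitely many outcomes, and the generating function of $\Red(e,d)$ satisfies \eqref{eq:recursion} by definition. It remains to treat the pairs $(e,d)$ with no allowed move. For these we must show that $\Omega_{e,d}$ is $1$ if there is one vertex, and $0$ otherwise.

For one vertex, compare the linear terms in \eqref{eq:dt}. If there are two or more colors, then $e$ is diagonal, since no pairing is allowed. Then $Z_e$ is a product of series in one variable, so the argument of $\Exp$ in \eqref{eq:dt} is a sum of such series, and $\Omega_{e,d}=0$. If there is one color and $d\geq2$, then $e=(0)$ or $e=(-1)$, since no clumping is allowed. Euler's identities
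\[
\sum_{k\geq0}\frac{z^k}{(q)_k}=\Exp\Big(\frac z{1-q}\Big),\qquad
\sum_{k\geq0}\frac{(-1)^kq^{\binom k2}z^k}{(q)_k}=\Exp\Big(\frac{-z}{1-q}\Big)
\]
show that $\Omega_{e,d}=0$ in these cases as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{kac}]
Allow the colors $(i,k)$ for all $k\geq1$, and encode a tuple of partitions $(\lambda^i)$ by $d_{(i,k)}=m_k(\lambda^i)$. Hua's formula \cite{Hua}, with $q$ replaced by $q^{-1}$, states that
\[
\sum_d\frac{q^{-e(d,d)/2}}{(q)_d}\prod_{i,k}z_i^{k\,d_{(i,k)}}
=\Exp\Big(\sum_{\alpha\neq0}\frac{q\,A_{Q,\alpha}(q^{-1})}{1-q}z^\alpha\Big).
\]
The diagonal of $e$ is even, and $e(d,d)/2=E_e(d)+\sum_ce_{cc}d_c/2$. So the left side is obtained from $Z_e$ by the substitution $z_{(i,k)}\mapsto q^{-k(g_i-1)}z_i^k$. Comparing with \eqref{eq:dt} gives
\[
q\,A_{Q,\alpha}(q^{-1})=\sum_dq^{-e(d,d)/2}\,\Omega_{e,d}(q),
\]
summed over the vectors $d$ in the statement. Since all $g_i\geq1$, the matrix $e$ is admissible, and Theorem~\ref{main} applies.
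\end{proof}

We turn to the spaces $V_G$. Put $R=\CC[x_1,\dots,x_N]$. For a proper nonempty subset $A\subset[N]$, the {\it cut} of $A$ is the set of edges between $A$ and its complement. Let $I_G\subseteq R$ be the ideal generated by $p(H)$ for all cuts $H$. For connected $G$, the ring generated by the differences $x_i-x_j$ is the direct sum of $V_G$ and the ideal generated there by these products \cite[Theorem~3.8]{HR}. Therefore
\begin{equation}
\label{eq:cut}
R/I_G\cong V_G\otimes\CC[x_1+\dots+x_N]
\end{equation}
as graded $\Aut(G)$-modules, and $I_G$ has codimension $N-1$. If $G$ is disconnected, both sides of \eqref{eq:cut} are zero.

For a graded module $M$ over a finite group, let $\ch(M)$ be the class function $w\mapsto\sum_k\mathrm{tr}(w\mid M_k)\,q^k$. We will compare characters by means of a standard fact.

\begin{lemma}
\label{koszul}
Let a finite group act linearly on the polynomial rings $S=\Sym(U)$ and $R$, and let $\phi:S\to R$ be an equivariant homomorphism of graded algebras. Let $L\subset S$ be a stable homogeneous ideal. Suppose that $S/L$ is Cohen--Macaulay, and that $L$ and $\phi(L)R$ have the same codimension. Then
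\[
\ch\big(R/\phi(L)R\big)=\ch(S/L)\,\ch(R)/\ch(S).
\]
\end{lemma}

\begin{proof}
The ring $R/\phi(L)R$ is the quotient of the Cohen--Macaulay ring $(S/L)\otimes R$ by the linear forms $u-\phi(u)$, for $u$ in a basis of $U$. By hypothesis the Krull dimension drops by $\dim U$, so these forms are a regular sequence. Their Koszul complex is equivariant, with terms $\bigwedge^kU\otimes(S/L)\otimes R$. Taking its Euler characteristic multiplies the character by $\det(1-qw\mid U)=1/\ch(S)$.
\end{proof}

Number the parallel edges between each pair of vertices, so that $\Aut(G)$ acts on the set of directed edges $i\to j$ of $G$.

\begin{proof}[Proof of Theorem~\ref{divisors}]
Let $S$ be the polynomial ring with one variable $u_{i\to j}$ for each directed edge. For a proper nonempty subset $A\subset[N]$, let $u^{A\to}$ and $u^{\to A}$ be the products of the variables leaving and entering $A$. The binomials $u^{A\to}-u^{\to A}$ generate the graphic Lawrence ideal. This is the ideal of the lattice of vectors $(f_i-f_j)_{i\to j}$ with $f\in\ZZ^N$. It has codimension $N-1$, and its quotient ring is Cohen--Macaulay \cite{BPS,MS}. We use the twisted ideal
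\[
L:=\big(u^{A\to}-\rho(1_A)\,u^{\to A}\ :\ \emptyset\neq A\subsetneq[N]\big),
\]
where $1_A$ is the indicator vector of $A$. It is stable under $\Aut(G)$. Since $\rho$ is trivial on constants, it defines a character of the lattice above, and this character extends to the group of all integer vectors on the directed edges. Hence $L$ is obtained from the Lawrence ideal by rescaling the variables. So $L$ has codimension $N-1$ and $S/L$ is Cohen--Macaulay.

We specialize $L$ in two equivariant ways. First let $\phi(u_{i\to j})=x_i-x_j$. The cut $H$ of $A$ satisfies $|H|\equiv\sum_{i\in A}\deg(i)\pmod2$, so the generator for $A$ maps to $\pm(1-\zeta^{|A|})\,p(H)$. As $\zeta$ is primitive, $\phi(L)R=I_G$.

Next let $\psi(u_{i\to j})=x_i$. For the untwisted ideal, this specialization appears in \cite{MS}. We claim that $\psi(L)R$ is the linear span of the binomials
\begin{equation}
\label{eq:binomials}
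x^D-\rho(f)\,x^{D-\Delta f},\qquad\text{where $D$ and $D-\Delta f$ are effective.}
\end{equation}
The exponents of $\psi(u^{A\to})$ and $\psi(u^{\to A})$ are the positive and negative parts of $\Delta1_A$. So $\psi(L)R$ is spanned by the binomials \eqref{eq:binomials} with $f=1_A$. For a general $f$, we may assume $\min f=0$. Put $f^s=\max(f-s,0)$ for $0\leq s\leq\max f$. If $f_i\leq s$ then $(\Delta f^s)_i\leq0$, and if $f_i>s$ then $(\Delta f^s)_i\leq(\Delta f)_i$. Thus every $D-\Delta f^s$ is effective. Consecutive vectors $f^s$ differ by some $1_A$, and the claim follows by telescoping.

The scalar $\rho(f)$ depends only on $\Delta f$ and is multiplicative. So $R/\psi(L)R$ is a direct sum of lines $\CC x^D$, one for each effective class $[D]$. The group $\Aut(G)$ permutes these lines. If $wD=D+\Delta f$, then $wx^D=\rho(f)x^D$ in the quotient, so $\Gamma_D$ acts on $\CC x^D$ by $\chi_D$. The degree $k$ part of $R/\psi(L)R$ is therefore the sum of induced modules in the theorem.

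The number of effective classes of degree $k\geq 0$ is positive and bounded independently of $k$. Hence $\psi(L)R$ has codimension $N-1$. Lemma~\ref{koszul} now applies to both $\phi$ and $\psi$, and shows that $R/I_G$ and $R/\psi(L)R$ have the same graded character. Take the degree $k$ part of \eqref{eq:cut} to finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{necklaces}]
Here $\Delta\delta_i=\ell(N\delta_i-\mathbf1)$, where $\mathbf 1=(1,\dots,1)$. Also $\rho(f)=\eta^{\sum f_i}$ with $\eta=(-1)^{\ell(N-1)}\zeta$. The group $\widetilde W=(\ZZ^N/\ZZ\mathbf1)\rtimes S_N$ acts on divisors by $(f,w)D=wD-\Delta f$. Its orbits correspond to the $S_N$-orbits of divisor classes. The projection to $S_N$ identifies the stabilizer of $D$ with $\Gamma_D$, and $\chi_D$ becomes $(f,w)\mapsto\rho(f)$.

The elements with $\sum f_i\equiv0\pmod N$ form a normal subgroup $W$ of index $N$, on which $\rho$ is trivial. It is the affine symmetric group generated by the reflections in the hyperplanes $D_i-D_j\in\ell N\ZZ$. Every $W$-orbit meets the alcove
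\[
D_1\leq\dots\leq D_N\leq D_1+\ell N
\]
exactly once. In the coordinates $c_i=\ell(i-1)-D_i$, the alcove is given by $c_{i+1}\leq c_i+\ell$ for all $i$ modulo $N$. The group $\widetilde W/W$ is generated by
\[
\sigma:D\mapsto(D_2,\dots,D_N,D_1)+\Delta\delta_N,
\]
which rotates the word $c$. So the $\widetilde W$-orbits correspond to these words up to rotation.

If $D$ is effective and $D_i-D_j>\ell N$, then moving $\ell N$ chips from $i$ to $j$ keeps $D$ effective and lowers $\sum D_i^2$. So an orbit that contains an effective divisor contains one in the alcove, where being effective means $c_1\leq0$. The effective orbits thus correspond to the cyclic words with $\min c_i\leq0$. Each of these is uniquely $c-j\mathbf1$ with $c$ an $\ell$-Dyck necklace and $j\geq0$, and its degree is $\area(c)+jN$.

Suppose that exactly $r$ rotations fix $c$. The stabilizer of the corresponding point of the alcove is generated by $\sigma^{N/r}$ and by the reflections in the walls $c_{i+1}=c_i+\ell$ through that point. These reflections generate the Young subgroup of the runs of $c$. Hence $\Gamma_D$ is conjugate to the wreath product $S_{\lambda(c)}\wr C_r$. The character $\chi_D$ is trivial on the base group, and its value on the generator of $C_r$ is
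\[
\eta^{-N/r}=(-1)^{(r-1)\ell N/r}\,\zeta^{-N/r}.
\]
This is a faithful character of $C_r$ times the $(\ell N/r)$th power of the sign character of $S_r$. Induction from a wreath product corresponds to plethysm, so $\Ind_{\Gamma_D}^{S_N}\chi_D$ has Frobenius character $F_c$. Multiplying the isomorphism of Theorem~\ref{divisors} by $q^k$ and summing over $k$ gives
\[
\frac{\grFrob(V_n^{(\ell,\ell)};q)}{1-q}=\sum_c\sum_{j\geq0}q^{\area(c)+jN}F_c .\qedhere
\]
\end{proof}

The last lemma follows from \cite{Efimov} and \cite{RRT}. We include a proof in our normalization.

\begin{lemma}
\label{invariants}
If $e$ has nonnegative entries, then $\Omega_{e,d}(q)$ is the Hilbert series $H_d(q)$ of the $S_d$-invariants in $V_{G(e,d)}$.
\end{lemma}

\begin{proof}
Put $G=G(e,d)$. Let $S$ be the polynomial ring with one variable $y_{i\to j}=-y_{j\to i}$ for each edge, and let $\phi(y_{i\to j})=x_i-x_j$. Let $\pi$ be a set partition of the vertices whose blocks $B$ induce connected graphs $G|_B$. Write $G_\pi$ for the set of edges joining different blocks, and let $L_\pi\subset S$ be generated by the monomials of the cuts of the graphs $G|_B$. Then $S/L_\pi$ is the Stanley--Reisner ring of a matroid, so it is Cohen--Macaulay \cite[III.3]{Stanley}. Both $L_\pi$ and $\phi(L_\pi)R$ have codimension $N-|\pi|$.

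Sort the monomials of $S$ by the connected components of the graph formed by the edges that do not occur in them. This gives an isomorphism of graded $S_d$-modules $S\cong\bigoplus_\pi\CC\,y^{G_\pi}\otimes S/L_\pi$. Take the trace of $w\in S_d$, and apply Lemma~\ref{koszul} to the group $\langle w\rangle$ and to each $\pi$ fixed by $w$. We obtain
\begin{equation}
\label{eq:partitions}
R\cong\bigoplus_\pi\CC\,p(G_\pi)\otimes\bigotimes_{B\in\pi}\CC[x_i:i\in B]/I_{G|_B}.
\end{equation}
We may sum over all set partitions, since a disconnected block contributes zero.

Now take invariants. The left side gives $1/(q)_d$. An $S_d$-orbit of set partitions is a multiset of nonzero vectors $b\in\NN^I$ with sum $d$, recording the colors in each block. The polynomial $p(G_\pi)$ has degree $E_e(d)-\sum_bE_e(b)$. It is fixed by the color-preserving permutations inside the blocks, and exchanging two blocks of type $b$ multiplies it by $(-1)^{e(b,b)}$. By \eqref{eq:cut}, the invariants of a block of type $b$ have Hilbert series $H_b(q)/(1-q)$. So $\sum_dq^{-E_e(d)}z^d/(q)_d$ is the Hilbert series of a free supercommutative algebra, whose generators of type $b$ have parity $e(b,b)$ and Hilbert series $q^{-E_e(b)}H_b(q)z^b/(1-q)$. After the substitution $z_i\mapsto(-1)^{e_{ii}}z_i$, this is \eqref{eq:dt} with $H_b$ in place of $\Omega_{e,b}$.
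\end{proof}

\begin{proof}[Proof of Corollary~\ref{monomial}]
Combine Theorem~\ref{main} with Lemma~\ref{invariants}. The coefficient of $m_\mu$ in a Frobenius character is the dimension of the space of $S_\mu$-invariants.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{necklaces} determines the multiplicity of every irreducible module in $V_n(k)$, and Corollary~\ref{monomial} gives a positive rule for the monomial coefficients. We do not have a positive rule for the Schur coefficients.

\begin{problem}
Find a set of tableaux counted by the multiplicity of the irreducible module $S^\lambda$ in $V_n(k)$.
\end{problem}

The hypothesis on loops in Corollary~\ref{kac} is used only to make $e$ admissible. Without it, the individual terms $\Omega_{e,d}$ can be negative. For example, $e=(-2)$ and $d=(2)$ give $\Omega_{e,d}=-q^{-2}$. A rule for general quivers would have to account for cancellation between different vectors $d$.

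\begin{problem}
Extend Corollary~\ref{kac} to all quivers.
\end{problem}

Finally, both identities of Lemma~\ref{identities} can be obtained by filtering symmetric polynomials according to their restrictions to diagonals. This suggests that reductions should index polynomials, as spanning trees do in \cite{PS}.

\begin{problem}
Construct an explicit basis of the $S_d$-invariants in $V_{G(e,d)}$ indexed by $\Red(e,d)$.
\end{problem}

\end{document}
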